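# A short proof of the noisy-feedback capacity region of the linear deterministic interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quintero, Perlaza and Gorce determined the capacity region of the two-user linear deterministic interference channel with noisy output feedback. We give a short, self-contained proof for all values of the parameters. Each transmitter adds to its own codeword whatever it has overheard of the other codeword. A union bound, with the received block read once forwards and once backwards, shows that this rule achieves capacity. No block-Markov coding, typicality or decoding at the transmitters is needed. The converse proves the same four inequalities that the union bound requires. The resulting codes are linear, have zero error, and lose only a bounded number of bits per block.

## 1. Introduction

### Known results

The capacity region without feedback is due to El Gamal and Costa [4]; see also Bresler and Tse [5]. Suh and Tse [6] solved the case of perfect feedback, and Sahai et al. [7] treated other configurations of perfect feedback links. Le, Tandon, Motani and Poor [8] solved the symmetric case of noisy feedback.

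The general theorem was stated by Quintero, Perlaza and Gorce [1]. The proofs known to me are in the report [2] and the journal paper [3], and they follow the same method. Each message is split into three parts and sent with a four-layer block-Markov superposition code. Each transmitter decodes part of the other message, and the receivers use backward decoding. The converse imports two families of bounds from [6] and proves three more by cut-set and genie arguments.

Karakus, Wang and Diggavi [9] solved a related model in which entire feedback symbols are erased at random. Their scheme avoids decoding at the transmitters, but uses quantization codebooks, block-Markov coding, typicality and backward decoding.

### What is new

The region itself is not new. The proof is simplified in two ways.

1. **Achievability.** One symbol-by-symbol rule, equation (8), replaces the block-Markov construction in every interference regime. There are two message parts and one block. The analysis consists of a short probability estimate (Lemma 3) and a four-row table.
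2. **Converse.** We do not prove the five families of bounds separately. We assign two "common rates" to an arbitrary code and show that they satisfy the same four inequalities as the common rates of our scheme.

The proof also gives zero-error linear codes whose rate loss at length $N$ is $O(1/N)$, whereas [1–3] assert vanishing error. The only outside facts used are basic properties of entropy and Fano's inequality.

Several ideas are borrowed. The common/private split is that of Han and Kobayashi [10], in the four-constraint form of [11]. Resending overheard bits appears in [6]. In [9] one finds a system of the same shape as (5), the step of stripping previously relayed bits from the feedback, and the analogue of the side information $(V_i,F_j)$ in Section 4, which extends that of [4]. No theorem from these papers is assumed.

## 2. Model and theorem

Throughout, $\{i,j\}=\{1,2\}$, and statements involving $i$ are meant for both values of $i$. We write $x^+=\max(x,0)$. In the notation of [1], put

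$$n_i=\overrightarrow n_{ii},\qquad m_i=n_{ji},\qquad \ell_i=\overleftarrow n_{ii}.$$

These are nonnegative integers. Let $q_i=\max(n_i,m_j)$ and $q=\max(q_1,q_2)$.

Let $S$ be the $q\times q$ lower shift matrix over $\mathbb F_2$. Thus $S^{q-k}$ moves the top $k$ coordinates, or *levels*, of a vector to the bottom $k$ positions and discards the rest. The inputs $X_i(t)\in\mathbb F_2^q$ produce the outputs

$$Y_i(t)=S^{q-n_i}X_i(t)+S^{q-m_j}X_j(t),\qquad t=1,\dots,N. \tag{1}$$

A signal without a time argument denotes the whole length-$N$ sequence.

The messages $W_i\in\mathbb F_2^{M_i}$ are independent and uniform. The input $X_i(t)$ is a function of $W_i$ and of the feedback $S^{e_i}Y_i(s)$ for $s\le t-d$. Here $d\ge1$ is the total feedback delay, and $e_i$ is the number of bottom levels lost to noise. In the noisy-feedback model,

$$e_i=(q_i-\ell_i)^+. \tag{2}$$

We allow arbitrary integers $e_i\ge0$. Section 6 discusses a misprint in the version of (2) given in [1].

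Receiver $i$ estimates $W_i$ from $Y_i$. Let $\varepsilon_i$ be the expected fraction of wrong bits. A pair $(R_1,R_2)\ge 0$ is *achievable* if there are codes with $N\to\infty$, $\liminf M_i/N\ge R_i$ and $\varepsilon_i\to0$. The *capacity region* is the set of achievable pairs.

Define

$$p_i=(n_i-m_i)^+,\qquad f_i=(m_i-e_j)^+,\qquad k_i=\max(n_i,f_i),\qquad c_i=\max(m_j,\;p_i+f_j).$$

Here $p_i$ counts the levels of $X_i$ that reach only receiver $i$, and $f_i$ counts those that transmitter $j$ overhears. Since $f_i\le m_i$ and $m_i+p_i=\max(m_i,n_i)$, we have

$$p_i\le c_i,\qquad k_i\le m_i+p_i\le c_j+p_i. \tag{3}$$

Let $\mathcal R$ be the set of nonnegative pairs $(R_1,R_2)$ satisfying

$$
\begin{aligned}
R_i&\le q_i, &&\text{(4a)}\\
R_i&\le k_i, &&\text{(4b)}\\
R_1+R_2&\le q_i+p_j, &&\text{(4c)}\\
R_1+R_2&\le c_1+c_2, &&\text{(4d)}\\
2R_i+R_j&\le q_i+p_i+c_j. &&\text{(4e)}
\end{aligned}
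$$

Under (2), this is exactly the region of [1, Theorem 1], as we check in Section 6.

**Theorem 1.** *The capacity region is $\mathcal R$. More precisely:*

*(a) Every pair of encoders of length $N$ satisfies $\frac1N\big(I(W_1;Y_1),\,I(W_2;Y_2)\big)\in\mathcal R$.*

*(b) For every $(R_1,R_2)\in\mathcal R$ and every $N>d$, there is a zero-error linear code of length $N$ with $M_i\ge (N-d)R_i-8$.*

Parts (a) and (b) imply the first sentence. Part (b) gives achievability. For the converse, apply Fano's inequality to each message bit and use concavity of the binary entropy function $h$. This gives $I(W_i;Y_i)\ge M_i(1-h(\varepsilon_i))$. The set $\mathcal R$ is closed and is preserved by decreasing a coordinate towards zero, so by (a) it contains every achievable pair.

### What the feedback reveals

Write $[x]_k$ for the vector $x$ with all but its top $k$ levels set to zero. By (1),

$$S^{e_i}Y_i(s)=S^{e_i+q-n_i}X_i(s)+S^{q-f_j}X_j(s).$$

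Transmitter $i$ knows its own inputs. Therefore **its feedback is equivalent to observing $[X_j(s)]_{f_j}$ for $s\le t-d$.** We use this description from now on.

## 3. Four inequalities

Both halves of the proof use the following system, in which $v_i$ plays the role of the common rate of user $i$:

$$
\begin{aligned}
R_i-v_i&\le p_i, &&\text{(5a)}\\
R_i-v_i+v_j&\le c_i, &&\text{(5b)}\\
R_i&\le k_i, &&\text{(5c)}\\
R_i+v_j&\le q_i. &&\text{(5d)}
\end{aligned}
$$

**Lemma 2.** *A nonnegative pair $(R_1,R_2)$ lies in $\mathcal R$ if and only if (5) holds for some $v_1,v_2\ge0$. In that case one can take $v_i\le R_i$.*

*Proof.* Suppose (5) holds. Then (4a) follows from (5d), and (4b) is (5c). The other bounds are sums:

$$\text{(4c)}=\text{(5d)}_i+\text{(5a)}_j,\qquad \text{(4d)}=\text{(5b)}_1+\text{(5b)}_2,\qquad \text{(4e)}=\text{(5a)}_i+\text{(5d)}_i+\text{(5b)}_j.$$

Conversely, let $(R_1,R_2)\in\mathcal R$ and set

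$$v_i=\max(0,\;R_i-p_i,\;R_1+R_2-c_i-p_j).$$

By (4b) and (3), $R_j\le c_i+p_j$, so $v_i\le R_i$. Conditions (5a) and (5c) are immediate. Next,

$$R_i+v_j=\max(R_i,\;\;R_1+R_2-p_j,\;\;2R_i+R_j-c_j-p_i).$$

The three terms are at most $q_i$ by (4a), (4c) and (4e), which proves (5d).

Now subtract $c_i$ from each term. The first and third become at most $R_i-p_i$, by (3) and (4d) respectively. The second becomes $R_1+R_2-c_i-p_j$. All three are therefore at most $v_i$, which proves (5b). ∎

## 4. Converse: proof of Theorem 1(a)

Let $V_i=[X_i]_{m_i}$ be the part of $X_i$ that reaches receiver $j$. Let $F_i=[X_i]_{f_i}$ be the part that transmitter $j$ overhears. Then $V_i$ determines $F_i$. By induction on time,

$$X_i\text{ is a function of }(W_i,F_j),\text{ and also a function of }(W_i,Y_i). \tag{6}$$

By (1) and (6), once $W_i$ is given, $Y_i$ and $V_j$ determine each other. Define nonnegative numbers $R_i$ and $v_j$ by

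$$NR_i=I(W_i;Y_i),\qquad Nv_j=H(V_j\mid W_i)=H(Y_i\mid W_i).$$

Thus $H(Y_i)=N(R_i+v_j)$. By Lemma 2, it suffices to verify (5). Since the messages are independent, every finite random variable $U$ satisfies

$$I(W_i;U)\le I(W_i;U,W_j)=I(W_i;U\mid W_j)\le H(U\mid W_j). \tag{7}$$

**Proof of (5d).** Each $Y_i(t)$ vanishes outside its bottom $q_i$ positions, so $H(Y_i)\le Nq_i$.

**Proof of (5a) and (5c).** Let $T=[X_i]_{k_i}$. Since $k_i\ge f_i$, the pair $(W_j,T)$ determines $X_j$. Since $k_i\ge n_i$, it then determines $Y_i$. By (7),

$$NR_i\le H(Y_i\mid W_j)\le H(T\mid W_j).$$

The sequence $T$ consists of $Nk_i$ bits, which gives (5c). By (3), at most $Np_i$ of these bits lie outside $V_i$. Hence $H(T\mid W_j)\le Nv_i+Np_i$, which gives (5a).

**Proof of (5b).** Let $U=(V_i,F_j)$. By (7) and then (6),

$$H(U)\le H(U\mid W_j)+H(U\mid W_i)=H(V_i\mid W_j)+H(F_j\mid W_i)\le N(v_i+f_j).$$

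The levels of $X_i$ outside $V_i$ affect only the bottom $p_i$ positions of $Y_i$. The levels of $X_j$ outside $F_j$ affect only the bottom $m_j-f_j$ positions. Hence

$$H(Y_i\mid U)\le N\max(p_i,\;m_j-f_j)=N(c_i-f_j).$$

Adding the last two displays gives $N(R_i+v_j)=H(Y_i)\le N(v_i+c_i)$. ∎

## 5. Achievability: proof of Theorem 1(b)

Fix $(R_1,R_2)\in\mathcal R$ and choose $0\le v_i\le R_i$ satisfying (5). Put $L=N-d$.

### The code

Message $w_i=(a_i,b_i)$ has a common part $a_i$ of $\lfloor Lv_i-3\rfloor^+$ bits and a private part $b_i$ of $\lfloor L(R_i-v_i)-3\rfloor^+$ bits. Thus $M_i\ge LR_i-8$.

The codeword of user $i$ is a $q\times N$ binary array $C_i+P_i$, with one column per channel use.

- The array $C_i$ is supported on the top $m_i$ levels. Its entries there are given by $A_ia_i$.
- The array $P_i$ is supported on the other $q-m_i$ levels. Its entries there are given by $B_iw_i$.

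Here $A_1,A_2,B_1,B_2$ are independent, uniformly random binary matrices of the appropriate sizes. Note that $P_i$ depends on the whole message $w_i$. Set $C_i(t)=0$ for $t\le0$.

Transmitter $i$ sends its codeword plus an *echo* of the other codeword:

$$\boxed{\,X_i(t)=C_i(t)+P_i(t)+[C_j(t-d)]_{f_j}\,} \tag{8}$$

This rule can be carried out with the available feedback. Suppose both transmitters have followed it before time $t$, and let $s=t-d\ge1$. Since $f_j\le m_j$, transmitter $i$ has observed

$$[X_j(s)]_{f_j}=[C_j(s)]_{f_j}+\big[[C_i(s-d)]_{f_i}\big]_{f_j}.$$

It knows the last term and subtracts it.

Now consider receiver $i$. Write $G=S^{q-n_i}$ and $J=S^{q-m_j}$. Since $JP_j(t)=0$,

$$Y_i(t)=GP_i(t)+D(t)+E(t-d), \tag{9}$$

where the direct part $D$ and the echo part $E$ are

$$D(t)=GC_i(t)+JC_j(t),\qquad E(t)=G[C_j(t)]_{f_j}+J[C_i(t)]_{f_i}.$$

Thus $Y_i$ is a linear function of $(w_i,a_j)$. Call a pair $(w_i,a_j)$ *bad* if $w_i\ne0$ and it produces $Y_i=0$. If no pair is bad, then by linearity $Y_i$ determines $w_i$, and the receiver finds it by solving a linear system. It remains to show that, with positive probability, neither receiver has a bad pair.

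### The probability that one pair is bad

Fix $(w_i,a_j)$ with $w_i\ne0$. A uniformly random matrix maps a fixed nonzero vector to a uniform vector. Hence the vectors $P_i(t),C_i(t),C_j(t)$, for $1\le t\le N$, are mutually independent. Each $P_i(t)$ is uniform on its levels. Each $C_i(t)$ is uniform on its levels if $a_i\ne0$ and is zero otherwise, and likewise for $C_j(t)$.

A linear image of a uniform vector is uniform on a subspace. So, for $d<t\le N$:

- $GP_i(t)+D(t)$ is uniform on a subspace, whose dimension we call $\alpha$;
- $GP_i(t)+E(t-d)$ is uniform on a subspace, whose dimension we call $\beta$.

Neither dimension depends on $t$.

**Lemma 3.** $\Pr(Y_i=0)\le 2^{-L\max(\alpha,\beta)}$.

*Proof.* Consider the $L$ times $d<t\le N$.

Read (9) forwards. The vector $GP_i(t)+D(t)$ depends only on $P_i(t),C_1(t),C_2(t)$. These occur neither in $E(t-d)$ nor in any earlier output. So, given the earlier outputs, $Y_i(t)=0$ has probability at most $2^{-\alpha}$. Multiplying over $t$ gives $2^{-L\alpha}$.

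Now read (9) backwards. The vector $GP_i(t)+E(t-d)$ depends only on $P_i(t),C_1(t-d),C_2(t-d)$. These occur neither in $D(t)$ nor in any later output. So, given the later outputs, $Y_i(t)=0$ has probability at most $2^{-\beta}$. Multiplying over $t$ gives $2^{-L\beta}$. ∎

### The union bound

Sort the pairs $(w_i,a_j)$ with $w_i\neq0$ into four classes.

| $a_i$ | $a_j$ | exponent $\rho$ | $\alpha$ is at least | $\beta$ is at least | $\max(\alpha,\beta)$ is at least |
|---|---|---|---|---|---|
| $0$ | $0$ | $R_i-v_i$ | $p_i$ | $0$ | $p_i$ |
| $0$ | $\ne0$ | $R_i-v_i+v_j$ | $m_j$ | $\min(n_i,\,p_i+f_j)$ | $\min(q_i,c_i)$ |
| $\ne0$ | $0$ | $R_i$ | $n_i$ | $\min(m_j,f_i)$ | $\min(q_i,k_i)$ |
| $\ne0$ | $\ne0$ | $R_i+v_j$ | $q_i$ | $0$ | $q_i$ |

*Sizes.* For $x\ge0$, a string of $\lfloor x-3\rfloor^+$ bits has at most $2^x$ values and fewer than $2^x/8$ nonzero values. We have $b_i\ne0$ in the first two rows and $a_i\ne0$ in the last two. So each class has fewer than $2^{L\rho}/8$ members.

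*Dimensions.* The matrix $G$ keeps the top $n_i$ levels, and $J$ keeps the top $m_j$ levels. Thus $GP_i(t)$ spans $p_i$ dimensions. If $a_i\ne0$, then $G(P_i(t)+C_i(t))$ spans $n_i$ dimensions. If $a_j\ne0$, then $JC_j(t)$ spans $m_j$ dimensions. This gives the column for $\alpha$.

In row 2, $P_i(t)+[C_j(t-d)]_{f_j}$ is uniform on the levels $\{1,\dots,f_j\}\cup\{m_i+1,\dots,q\}$. Among the top $n_i$ levels, this set covers the first $\min(f_j,n_i)$ and the last $p_i$, so $\beta=\min(n_i,p_i+f_j)$. In row 3, $J[C_i(t-d)]_{f_i}$ spans $\min(m_j,f_i)$ dimensions. This gives the column for $\beta$.

The last column follows from $\max(x,\min(y,z))=\min(\max(x,y),\max(x,z))$.

*Conclusion.* In every row, $\rho\le R_i+v_j\le q_i$ by (5d). Together with (5a), (5b) and (5c) for the first three rows, this gives $\rho\le\max(\alpha,\beta)$ throughout. By Lemma 3, each class contains a bad pair with probability less than $1/8$. The two receivers have eight classes in total, so some choice of the matrices leaves no bad pair. That choice is the required code. ∎

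## 6. Agreement with the original statement

Theorem 1 is now proved. This section only translates notation. In our symbols, the inequalities of [1, Theorem 1] are

$$
\begin{aligned}
R_i&\le\min\big(\max(n_i,m_i),\;q_i\big), &&\text{(10a)}\\
R_i&\le\min\big(\max(n_i,m_i),\;\max(n_i,\ \ell_j-(n_j-m_i)^+)\big), &&\text{(10b)}\\
R_1+R_2&\le\min(q_1+p_2,\;q_2+p_1), &&\text{(10c)}\\
R_1+R_2&\le\textstyle\sum_{i=1}^2\big(\max((n_i-m_j)^+,m_i)+\Delta_i\big), &&\text{(10d)}\\
2R_i+R_j&\le q_j+q_i+p_i-\min((n_j-m_i)^+,m_j)+\Delta_j, &&\text{(10e)}
\end{aligned}
$$

where

$$\Delta_i=\Big(\big(\min(\ell_i,q_i)-(n_i-m_j)^+\big)^+-(m_j-n_i)^+-\min(n_i,m_i)+\min((n_i-m_j)^+,m_i)\Big)^+ .$$

Assume (2). Since $q_i=m_j+(n_i-m_j)^+$ and $e_i=q_i-\min(\ell_i,q_i)$,

$$f_j=\big(\min(\ell_i,q_i)-(n_i-m_j)^+\big)^+=\big(\min(m_j,\ \ell_i-(n_i-m_j)^+)\big)^+.$$

Exchanging $i$ and $j$, we see that the right side of (10b) is $\max(n_i,f_i)=k_i$. Given (10b), condition (10a) reduces to (4a). Condition (10c) is (4c).

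For the last two bounds, put $\sigma_i=(n_i-m_1-m_2)^+$. Then

$$\max((n_i-m_j)^+,m_i)=m_i+\sigma_i,\qquad \min((n_i-m_j)^+,m_i)=(n_i-m_j)^+-\sigma_i .$$

Using also $\min(n_i,m_i)=n_i-p_i$, we get $\Delta_i=(f_j+p_i-m_j-\sigma_i)^+$. Since $m_j+\sigma_i=\max(m_j,p_i)$,

$$m_j+\sigma_i+\Delta_i=\max(m_j,\;p_i,\;p_i+f_j)=c_i.$$

The right side of (10d) is therefore $c_1+c_2$. The right side of (10e) is $q_i+p_i+(m_i+\sigma_j+\Delta_j)=q_i+p_i+c_j$. So (10) and (4) define the same region.

**A misprint in [1].** Equation (2) of [1] prints the feedback shift as $(q-\ell_i)^+$. The intended shift is $(q_i-\ell_i)^+$. It is the one used in [2] and [3], and [1] itself identifies perfect feedback with $\ell_i=q_i$.

The distinction matters. Take $n_1=n_2=\ell_1=0$, $m_1=\ell_2=1$ and $m_2=2$. The pair $(1,0)$ satisfies (10). With the printed shift, however, transmitter 2 receives only zeros, so $Y_1=X_2$ is independent of $W_1$. Theorem 1 holds for arbitrary $e_1,e_2$, so it gives the correct capacity region under either convention.
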